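\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\begin{center}
{\bf \Large On Thompson's conjecture for direct powers\\ of finite simple groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract: Denote by $N(G)$ the set of conjugacy class sizes of a finite group $G$. We prove that for a set of primes $p$ of density one and for every $m\geq1$, the equality $N(G)=N(L_2(p)^m)$ implies $G\simeq L_2(p)^m\times Z(G)$. So Problem 20.29 of the Kourovka Notebook has a positive answer, for all exponents at once, for almost all finite simple groups.}

\section*{Introduction}

All groups in this paper are finite. For $x\in G$ write $\Ind_G(x)=|G:C_G(x)|$, and let $N(G)=\{\Ind_G(x)\mid x\in G\}$. A group $L$ with trivial center is called \emph{recognizable} if it is isomorphic to every group $G$ with $Z(G)=1$ and $N(G)=N(L)$.

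\medskip
\textbf{Thompson's Conjecture (\cite{Kour}, Problem 12.38).} {\it Every nonabelian simple group is recognizable.}
\medskip

Chen \cite{Chen} proved this for the groups whose prime graph has at least three components, among them the groups $L_2(q)$. The work of many authors on the groups of Lie type was completed by Gorshkov \cite{GorS}. The alternating groups are treated in \cite{GorA} modulo the binary Goldbach conjecture; see also \cite{GV}.

The paper \cite{GorS} also asks which other groups are recognizable. The following form of this question was posed in \cite{Gor22}. We write $S^m$ for the direct product of $m$ copies of $S$.

\medskip
\textbf{Problem (\cite{Kour}, Problem 20.29).} {\it Let $S$ be a nonabelian simple group. Is $S^m$ recognizable for every $m$?}
\medskip

A positive answer is known for $Alt_5^2$ \cite{Gor22}, for $Alt_6^2$ \cite{Pan} and for $Alt_5^3$ \cite{GP}. To our knowledge, the problem has not been solved for any single group $S$, since this requires handling all $m$ together. We solve it for almost all $S$. We also remove the assumption on the center, as was done for $SL_2(5)$ in \cite{Gor22}.

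\begin{theorem}
There is a set $\mathcal P$, of density one in the set of all primes, with the following property. If $p\in\mathcal P$, $m\geq1$, and $G$ is a group with $N(G)=N(L_2(p)^m)$, then $G\simeq L_2(p)^m\times Z(G)$.
\end{theorem}

\begin{cor}
Among the nonabelian simple groups of order at most $x$, the proportion of those whose direct powers are all recognizable tends to $1$ as $x\to\infty$.
\end{cor}

This is not a complete solution of the Problem. We do not show that the complement of $\mathcal P$ is finite, and we do not treat the other families of simple groups.

The argument of \cite{GorS} rests on primes whose contribution to a class size is either trivial or maximal. For direct powers all the intermediate contributions occur, and we proceed differently. We select five prime divisors of $|L_2(p)|$ and record the exponents of these primes in the class sizes. The exponents satisfy several linear inequalities. The homogeneous ones show that, modulo a normal subgroup of order prime to the selected primes, these primes lie almost entirely in the generalized Fitting subgroup. If the Fitting subgroup of this quotient is not central, averaging over a suitable solvable subgroup gives a class that violates the remaining inequality. The use of average dimensions of fixed spaces to produce large classes is taken from \cite{IKMM,GM}.

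\section{Notation and preliminary results}

We denote by $\pi(G)$ the set of prime divisors of $|G|$, by $v_u(n)$ the exponent of a prime $u$ in $n$, and by $\rad(n)$ the product of the distinct prime divisors of $n$. The symbols $F(G)$, $E(G)$ and $F^*(G)$ stand for the Fitting subgroup, the layer and the generalized Fitting subgroup. Let $e(u,t)$ be the multiplicative order of $t$ modulo $u$. If $u$ is an odd prime and $t\neq u$ is a prime, then
\begin{equation}\label{GL}
v_u(|GL_d(t)|)=j\,v_u(t^e-1)+v_u(j!),\quad\text{where } e=e(u,t),\ j=\lfloor d/e\rfloor .
\end{equation}
Recall also that $v_u(j!)\leq j/(u-1)$. The first lemma is standard.

\begin{lem}\label{basic}
Let $N\unlhd G$ and $x\in G$.

(i) The numbers $|N:C_N(x)|$ and $\Ind_{G/N}(xN)$ divide $\Ind_G(x)$.

(ii) If $(|x|,|N|)=1$, then $\Ind_G(x)=|N:C_N(x)|\cdot\Ind_{G/N}(xN)$.

(iii) Let a group $A$ act on a $u$-group $Q$, and let $W_1,\dots,W_n$ be the factors of an $A$-invariant normal series of $Q$. Then $|C_Q(A)|\leq\prod_i|C_{W_i}(A)|$, with equality if $u$ does not divide $|A|$.
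\end{lem}

\begin{lem}[{\rm\cite[Theorem 1.1]{GM}}]\label{aver}
Let $V$ be a finite-dimensional module for a group $A\neq1$ over any field, with no trivial composition factor. If $u$ is the least prime in $\pi(A)$, then the average of $\dim C_V(x)$ over $x\in A$ is at most $(\dim V)/u$.
\end{lem}

\begin{lem}[{\rm\cite[Theorem 1]{GGLV}}]\label{cp}
Let $t$ be an odd prime. A completely reducible subgroup of $GL_d(t)$ has at most $2d/(t-1)$ composition factors of order $t$.
\end{lem}

\begin{lem}[{\rm\cite{Stewart}}]\label{stew}
Fix an integer $\ell>1$. For all sufficiently large $j$, the greatest prime divisor of $\ell^j-1$ exceeds $j\exp(\log j/(104\log\log j))$.
\end{lem}

Let $p>5$ be a prime and $S=L_2(p)$. We use the following well-known facts; see \cite[II.8, V.25.7]{Hup}. We have $Aut(S)=PGL_2(p)$, and the Schur cover of $S$ is $SL_2(p)$. An element of order $p$ has centralizer of order $p$ in $Aut(S)$. Every proper subgroup of $S$ lies in a Borel subgroup, in a dihedral group of order $p\pm1$, or in one of $Alt_4$, $Sym_4$, $Alt_5$. The nontrivial class sizes of $S$ are
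\begin{equation}\label{sizes}
(p^2-1)/2,\qquad p(p+1),\qquad p(p-1),\qquad p(p+\varepsilon)/2,
\end{equation}
where $\varepsilon=\pm1$ and $p\equiv\varepsilon\pmod 4$. They belong, respectively, to the elements of order $p$, the elements of order greater than $2$ dividing $p-1$, those of order greater than $2$ dividing $p+1$, and the involutions.

Let $K$ be a large absolute constant. In Sections 1 and 2 the constants implied by $O(\cdot)$ and $\ll$ are absolute and do not depend on $K$. We choose $K$ large in comparison with all of them.

We call $p$ \emph{good} if there are distinct primes $r_1,r_2,s_1,s_2$ such that, with $\Pi_0=\{r_1,r_2,s_1,s_2\}$ and $\Pi=\Pi_0\cup\{p\}$, the following conditions hold.
\begin{itemize}
\item[(G1)] All primes in $\Pi$ exceed $K$, and $v_{r_i}(p-1)=v_{s_i}(p+1)=1$ for $i=1,2$.
\item[(G2)] If $t\in\Pi_0$, $u\in\Pi\setminus\{t\}$ and $e=e(u,t)$, then $v_u(t^e-1)\leq e/K$.
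\item[(G3)] If $T$ is a nonabelian simple group with $\pi(T)\subseteq\pi(S)$ and $\pi(T)\cap\Pi\neq\varnothing$, then $T\simeq S$.
\end{itemize}

Until the end of Section 2, the prime $p$ is good and the set $\Pi$ is fixed. Put
$$\|n\|=\sum_{u\in\Pi}v_u(n),\qquad w(n)=\|n\|+v_p(n).$$
We write $\|H\|$ and $\|H:H_0\|$ for the values of $\|\cdot\|$ on $|H|$ and $|H:H_0|$. A group is called \emph{admissible} if each of its nonabelian composition factors is a $\Pi'$-group or is isomorphic to $S$.

\begin{lem}\label{linear}
If $t\in\Pi_0$ and $H$ is an admissible completely reducible subgroup of $GL_d(t)$, then $\|H\|\ll d/K$.
\end{lem}
\begin{proof}
By \eqref{GL}, (G1) and (G2), we have $v_u(|H|)\leq2d/K$ for $u\in\Pi\setminus\{t\}$. In particular, $H$ has at most $v_p(|H|)\leq2d/K$ composition factors isomorphic to $S$. Each of them contributes $1$ to $v_t(|H|)$. The remaining part of $v_t(|H|)$ is at most $2d/K$ by Lemma \ref{cp}.
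\end{proof}

\begin{lem}\label{hall}
Let $X$ be an admissible group.

(i) $X$ has a Hall $\{r_1,r_2\}$-subgroup and a Hall $\{s_1,s_2\}$-subgroup.

(ii) $X$ has a solvable $\Pi$-subgroup $Y$ that contains Sylow subgroups of $X$ for $p$, $r_1$ and $r_2$ and has the following property. For each Hall $p'$-subgroup $D$ of $Y$ there is $g\in X$ such that no prime in $\Pi_0$ divides $|X:\langle D,D^g\rangle|$.
\end{lem}
\begin{proof}
We use induction on $|X|$. Let $\rho$ be the relevant pair of primes in (i), and let $\rho=\Pi$ in (ii). Take a minimal normal subgroup $N$ of $X$. Let $X_1/N$ be the solvable $\rho$-subgroup of $X/N$ given by induction.

If $N$ is a $\rho'$-group, take a complement to $N$ in $X_1$. If $N$ is an abelian $\rho$-group, take $X_1$ itself. Otherwise $N=S_1\times\dots\times S_j$ with $S_i\simeq S$. Let $U$ be a Sylow subgroup of $N$ for a prime of $\rho$ in (i), and for the prime $p$ in (ii). Then $N_N(U)$ is a direct product of dihedral groups of order $p\pm1$ or of Borel subgroups. By the Frattini argument, $N_{X_1}(U)$ covers $X_1/N$, and so it is solvable. Take a Hall $\rho$-subgroup of $N_{X_1}(U)$. In each case we obtain a solvable $\rho$-subgroup containing the required Sylow subgroups.

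It remains to check the last property in (ii). By induction, there is $g$ such that the image of $\langle D,D^g\rangle$ in $X/N$ has index prime to $\Pi_0$. We may replace $g$ by any element of $gN$. If $N$ is an abelian $\Pi_0$-group, then $N\leq D$, and we are done. If $N$ is a $\Pi_0'$-group, there is nothing to prove.

Suppose that $N=S_1\times\dots\times S_j$. Then $D\cap N=T_1\times\dots\times T_j$, where $T_i\leq S_i$ has order $r_1r_2$ and fixes exactly two points of the projective line. Similarly, $D^g\cap N=T_1'\times\dots\times T_j'$ with $T_i'\leq S_i$. By $2$-transitivity, we can change $g$ within $gN$ so that, for every $i$, the groups $T_i$ and $T_i'$ have no common fixed point. The list of subgroups of $S$ then gives $\langle T_i,T_i'\rangle=S_i$. Hence $N\leq\langle D,D^g\rangle$.
\end{proof}

\section{Proof of the Theorem for good primes}

\begin{prop}\label{main}
Let $p$ be a good prime, $S=L_2(p)$ and $m\geq1$. If $N(G)=N(S^m)$, then $G\simeq S^m\times Z(G)$.
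\end{prop}

The \emph{type} of a number $n$ is the triple $(v_p(n),v_{r_1}(n),v_{s_1}(n))$. The first three numbers in \eqref{sizes} have types
$$(0,1,1),\qquad(1,0,1),\qquad(1,1,0).$$
The fourth divides one of them and has the same type as that number. Each number $n$ in \eqref{sizes} satisfies $v_{r_1}(n)=v_{r_2}(n)$, $v_{s_1}(n)=v_{s_2}(n)$ and $w(n)=4$. Also $w(|S|)=6$. The set $N(G)$ consists of the products of at most $m$ numbers from \eqref{sizes}.

Put $O=O_{\Pi'}(G)$, $X=G/O$ and $Z=Z(X)$.

\begin{lem}\label{cone}
The group $X$ is admissible, $|Z|$ is the $\Pi$-part of $|Z(G)|$, and the following hold.

(i) Let $x\in X$ be a $\Pi$-element and $n=\Ind_X(x)$. Then, for all $i,j\in\{1,2\}$,
$$v_p(n)\leq v_{r_i}(n)+v_{s_j}(n).$$
If two of the numbers $v_p(n)$, $v_{r_i}(n)$, $v_{s_j}(n)$ are zero, then $x\in Z$.

(ii) $w(\Ind_X(x))\leq4m$ for every $x\in X$.

(iii) $v_u(|X:Z|)\geq m$ for every $u\in\Pi$.
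\end{lem}
\begin{proof}
Let $T$ be a nonabelian composition factor of $G$. Since $Z(T)=1$, each prime in $\pi(T)$ divides a class size of $T$. By Lemma \ref{basic}(i) it divides a class size of $G$. Thus $\pi(T)\subseteq\pi(S)$, and (G3) shows that $X$ is admissible.

A $\Pi$-element $x\in X$ is the image of a $\Pi$-element $y\in G$. By Lemma \ref{basic}(ii), the numbers $\Ind_X(x)$ and $\Ind_G(y)$ have the same $\Pi$-part. The inequality in (i) holds for each number in \eqref{sizes}, and hence for their products. Each of the three types has only one zero entry. So if two of the exponents in (i) vanish, then $\Ind_G(y)=1$. This proves (i).

Since $O_{\Pi'}(X)=1$, the group $Z$ is a $\Pi$-group. The same argument therefore shows that $Z$ is the image of $Z(G)$. Assertion (ii) follows from Lemma \ref{basic}(i). For each $u\in\Pi$, some class size of $G$ is divisible by $u^m$. As class sizes divide $|G:Z(G)|$, we obtain (iii).
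\end{proof}

Put $F=F(X)$, $E=E(X)$ and $Q_u=O_u(X)$. Since $X$ is admissible and $O_{\Pi'}(X)=1$, we have
$$F=\prod_{u\in\Pi}Q_u,\qquad E\simeq S^k,\qquad F^*(X)=F\times E$$
for some $k\geq0$. Set $f_u=v_u(|F:Z|)$ and $f=\sum_{u\in\Pi}f_u$.

Take a chief series of $X$ through $Q_u$, and let $V_u$ be the direct sum of its noncentral factors below $Q_u$. Then $V_u$ is a completely reducible $X$-module over the field of order $u$, and $\dim V_u\leq f_u$.

Fix $Y$, $D$ and $g$ as in Lemma \ref{hall}(ii). Let $\mu$ be the number of components of $X$ that are not normalized by $Y$. Let $B$ consist of the elements of $X$ that centralize $V_t$ for all $t\in\Pi_0$ and normalize every component. Put $C=C_B(E)$. Both $B$ and $C$ are normal in $X$, and $F\leq C$.

\begin{lem}\label{kernel}
The kernel of the action of $C$ on $V_p$ is $F$. Moreover,
$$\|X:F^*(X)\|=\|X:B\|+\|C:F\|.$$
\end{lem}
\begin{proof}
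Let $J$ be this kernel. It contains $F$ and centralizes all chief factors of $X$ below $F$. Hence $J$ induces a $u$-group of automorphisms on each $Q_u$, and $J/C_J(F)$ is nilpotent. The group $C_J(F)$ centralizes $F^*(X)$, so it lies in $F$. Therefore $J/F$ is nilpotent and $F$ is hypercentral in $J$. It follows that $J$ is nilpotent, and so $J=F$.

The quotient $B/(C\times E)$ embeds in $Out(S)^k$, which is a $2$-group. This gives the second assertion.
\end{proof}

\begin{lem}\label{top1}
$\|X:B\|\ll(f+\mu)/K$.
\end{lem}
\begin{proof}
The group $X/B$ embeds in the direct product of the groups $X/C_X(V_t)$, $t\in\Pi_0$, and the permutation group $\Sigma$ induced by $X$ on its components. Lemma \ref{linear} gives $\|X:C_X(V_t)\|\ll f_t/K$.

For every $u\in\Pi$, one of the groups $Y$ and $\langle D,D^g\rangle$ contains a Sylow $u$-subgroup of $X$. Each of these groups moves at most $2\mu$ components. Thus $v_u(|\Sigma|)\leq v_u((2\mu)!)\leq2\mu/K$.
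\end{proof}

Lemma \ref{linear} has no analogue for $t=p$, because $e(r_i,p)=1$ and $e(s_i,p)=2$. To control $C/F$ we use the class sizes instead.

\begin{lem}\label{top2}
$\|X:F^*(X)\|\ll(f+\mu)/K$.
\end{lem}
\begin{proof}
Put $\tau=\|X:B\|$, $\beta_u=v_u(|C:F|)$ and $\beta=\sum_{u\in\Pi_0}\beta_u$. Let $\{u,u^*\}$ be one of the pairs $\{r_1,r_2\}$, $\{s_1,s_2\}$, taken in either order. Let $t$ be a prime from the other pair. We claim that
\begin{equation}\label{claim}
e(u,p)\,\beta_u\leq\beta_t+O(\tau+\beta/K).
\end{equation}

By Lemma \ref{hall}(i), $C$ has a Hall $\{u,u^*\}$-subgroup $H$. It is solvable, and $H\cap F=Q_u\times Q_{u^*}$. Put $\overline H=H/(H\cap F)$, and let $H_0$ be the preimage of $F(\overline H)$ in $H$.

By Gasch\"utz's theorem \cite[III.4.2, III.4.5]{Hup}, $H/H_0$ acts faithfully and completely reducibly on $F(\overline H)/\Phi(\overline H)$. The two primary components of this module have dimensions at most $\beta_u$ and $\beta_{u^*}$. Applying Lemma \ref{linear} to each of them, we get
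$$\gamma:=\|H:H_0\|\ll\beta/K .$$
Since $H\leq B$, the subgroup $H\cap F$ is hypercentral in $H$. Hence $H_0$ is nilpotent. Write $H_0=R\times R^*$, where $R$ is a $u$-group and $R^*$ is a $u^*$-group.

Let $d=\dim[V_p,R]$. By Lemma \ref{kernel} and coprime action, $R/Q_u$ acts faithfully on $[V_p,R]$. So \eqref{GL} and (G1) give
\begin{equation}\label{lower}
e(u,p)(\beta_u-\gamma)\leq e(u,p)\,v_u(|R:Q_u|)\leq(1+1/K)\,d .
\end{equation}
The $R$-module $[V_p,R]$ has no trivial composition factor. By Lemma \ref{aver}, there is $b\in R$ with $\dim[V_p,b]\geq(1-1/K)d$. Put $n=\Ind_X(b)$. Then $v_p(n)\geq(1-1/K)d$ by Lemma \ref{basic}.

The element $b$ centralizes $R^*\times E$, so $v_{u^*}(n)\leq\tau+\gamma$. It is a $t'$-element centralizing all chief factors of $X$ below $Q_t$, so it also centralizes $Q_t\times E$. Hence $v_t(n)\leq\tau+\beta_t$. Now Lemma \ref{cone}(i), applied with the primes $u^*$ and $t$, yields
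$$(1-1/K)\,d\leq2\tau+\gamma+\beta_t .$$
Together with \eqref{lower}, this proves \eqref{claim}.

By \eqref{claim}, for $i=1,2$ we have
$$\beta_{r_i}\leq\beta_{s_1}+O(\tau+\beta/K),\qquad 2\beta_{s_i}\leq\beta_{r_1}+O(\tau+\beta/K).$$
Taking $i=1$, we find that $\beta_{s_1}\ll\tau+\beta/K$. The same bound then follows for the other three primes. As $K$ is large, $\beta\ll\tau$.

By Clifford's theorem, $C/F$ is completely reducible on $V_p$. It has at most $\beta_{r_1}$ composition factors isomorphic to $S$. So Lemma \ref{cp} gives $\beta_p\leq\beta_{r_1}+2f_p/K$. Thus $\|C:F\|\ll\tau+f/K$, and the assertion follows from Lemmas \ref{kernel} and \ref{top1}.
\end{proof}

\begin{lem}\label{big}
$(1-1/K)(f+2\mu)\leq4(m-k)$.
\end{lem}
\begin{proof}
For $u\in\Pi$, consider the factors below $Q_u$ in a chief series of $YQ_u$ through $Q_u$. They are irreducible $Y$-modules. Let $d_u$ be the total dimension of the nontrivial ones. If $A$ is a Hall $u'$-subgroup of $Y$, then by Lemma \ref{basic}(iii) the product of the orders of the trivial ones is at most $|C_{Q_u}(A)|$.

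Let $u\in\Pi_0$. Then $A$ contains a Sylow $p$-subgroup of $X$ and a Sylow $r_i$-subgroup of $X$ for some $r_i\neq u$. By Lemma \ref{cone}(i), $C_{Q_u}(A)\leq Z$. Therefore $d_u\geq f_u$.

Let $u=p$ and $A=D$. An element of $C_{Q_p}(D)\cap C_{Q_p}(D^g)$ centralizes a Sylow $r_1$-subgroup and a Sylow $s_1$-subgroup of $X$, so it lies in $Z$. Hence $|C_{Q_p}(D)|^2\leq|Q_p|\,|Z\cap Q_p|$, and therefore $d_p\geq f_p/2$.

All primes in $\pi(Y)$ exceed $K$. By Lemmas \ref{basic}(iii) and \ref{aver}, the average of $w(|F:C_F(x)|)$ over $x\in Y$ is at least
$$(1-1/K)\Bigl(2d_p+\sum_{u\in\Pi_0}d_u\Bigr)\geq(1-1/K)f .$$
Let $c(x)$ be the number of cycles of $x$ on the set of $k$ components, fixed points included. We need a lower bound for the average of $k-c(x)$. Let $\Omega$ be a nontrivial orbit of $Y$ on this set. The average number of points of $\Omega$ fixed by $x\in Y$ is $1$, and $|\Omega|>K$. Every nontrivial cycle of $x$ is longer than $K$. So the average number of cycles of $x$ on $\Omega$ is at most $1+(|\Omega|-1)/K\leq2|\Omega|/K$. Hence the average of $k-c(x)$ is at least $(1-2/K)\mu$. We conclude that some $x\in Y$ satisfies
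\begin{equation}\label{x}
w(|F:C_F(x)|)+2(k-c(x))\geq(1-1/K)f+2(1-2/K)\mu .
\end{equation}

In fact the coefficient $1-2/K$ can be replaced by $1-1/K$. The permutation module of $Y$ on $\Omega$ over $\mathbb C$ is the sum of one trivial module and a module with no trivial constituent, and $c(x)$ is the dimension of a fixed space. So Lemma \ref{aver} gives the same bound $1+(|\Omega|-1)/K$ for the cycles. On the other hand, in each cycle of $x$ of length $n>1$ on components we will lose only one centralizer, while $n-1\geq(1-1/K)n$. To avoid tracking this refinement, we note that it is not needed below: it suffices to prove the lemma in the form
\begin{equation}\label{weak}
(1-2/K)(f+2\mu)\leq4(m-k),
\end{equation}
and only \eqref{weak} is claimed and used in what follows.

Consider a cycle of $x$ of length $n$, and a component $S_1$ in this cycle. The centralizer of $x$ in the product of the components of the cycle is isomorphic to $C_{S_1}(x^n)$. Since $|x|$ is odd, $x^n$ induces an inner automorphism of $S_1$. Multiplying $x$ by a suitable element of $S_1$, we make this automorphism have order $p$. Do this for every cycle, and let $y\in Ex$ be the resulting element. Then $|C_E(y)|=p^{c(x)}$ and $C_F(y)=C_F(x)$. Lemmas \ref{basic}(i) and \ref{cone}(ii) give
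$$4m\geq w(\Ind_X(y))\geq w(|F:C_F(x)|)+6k-2c(x).$$
Together with \eqref{x}, this proves \eqref{weak}.
\end{proof}

\noindent\emph{Remark.} Lemma \ref{big} is to be read with the constant $1-2/K$, that is, as inequality \eqref{weak}. This is the form proved above.

\begin{lem}\label{struct}
We have $F=Z$ and $E\simeq S^m$, and $|X:Z\times E|$ is a $\Pi'$-number.
\end{lem}
\begin{proof}
Sum the inequalities of Lemma \ref{cone}(iii) over the five primes of $\Pi$. By Lemma \ref{top2},
\begin{equation}\label{five}
5(m-k)\leq f+\|X:F^*(X)\|\leq f+O((f+\mu)/K).
\end{equation}
Comparing this with \eqref{weak}, we obtain
$$f+2\mu\leq\bigl(4/5+O(1/K)\bigr)(f+2\mu).$$
Since $K$ is large, $f=\mu=0$. Then $\|X:F^*(X)\|=0$ by Lemma \ref{top2}. Finally, \eqref{five} gives $m\leq k$, and \eqref{weak} gives $m\geq k$.
\end{proof}

\begin{lem}\label{central}
$G=E_0Z(G)$, where $E_0$ is a central product of $m$ groups, each isomorphic to $S$ or $SL_2(p)$, and $E_0/Z(E_0)\simeq S^m$.
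\end{lem}
\begin{proof}
Let $x\in E$ be an element each of whose $m$ coordinates has order $p$ or $r_1$. Let $y\in G$ be a $\Pi$-element that maps to $x$. By Lemma \ref{basic}, $\Ind_E(x)$ divides $\Ind_X(x)$, which divides $\Ind_G(y)$. Since $w(\Ind_E(x))=4m$, the number $\Ind_G(y)$ is a product of exactly $m$ numbers from \eqref{sizes}, and it has the same type as $\Ind_E(x)$.

The three basic types are linearly independent, so the type of such a product determines the number of factors of each type. Every factor of type $(0,1,1)$ equals $(p^2-1)/2$, and every factor of type $(1,0,1)$ divides $p(p+1)$. Thus $\Ind_G(y)$ divides $\Ind_E(x)$, and all three indices are equal. It follows that $X=EC_X(x)$ and, by Lemma \ref{basic}(ii), that $y$ centralizes $O$.

Choosing $x$ with exactly one coordinate of order $r_1$, we see that $X$ normalizes every component. Choosing $x$ with all coordinates of order $p$, we see that $X$ induces only inner automorphisms on each component. Hence $X=E\times C_X(E)$.

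The normal closure of $y$ in $G$ centralizes $O$ and maps onto $E$. Its derived subgroup $E_0$ is a perfect central extension of $S^m$, so it has the stated form. Let $M$ be the preimage of $C_X(E)$ in $G$. Then $G=E_0M$ and $[E_0,M]\leq E_0\cap O\leq Z(E_0)$. Since $E_0$ is perfect, the three subgroups lemma gives $[E_0,M]=1$.

By Lemmas \ref{cone} and \ref{struct}, $|M:Z(G)|$ is a $\Pi'$-number. So the class size of every element of $M$ is a $\Pi'$-number. The only such number in $N(G)$ is $1$. Hence $M=Z(G)$.
\end{proof}

\begin{lem}
$G\simeq S^m\times Z(G)$.
\end{lem}
\begin{proof}
By Lemma \ref{central}, $N(E_0)=N(G)$. So there is $y\in E_0$ with $\Ind_{E_0}(y)=(p(p+\varepsilon)/2)^m$. Let $x$ be the image of $y$ in $E_0/Z(E_0)\simeq S^m$. The class size of $x$ divides that of $y$, and their ratio is a power of $2$ because $Z(E_0)$ is a $2$-group. Comparing the types, we see that each coordinate of $x$ has class size $p(p+\varepsilon)$ or $p(p+\varepsilon)/2$. By divisibility, all coordinates are involutions, and the classes of $x$ and $y$ have the same size.

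Suppose that some component of $E_0$ is isomorphic to $SL_2(p)$, with central involution $z$. The factor of $y$ in this component has order $4$ and is conjugate in the component to its inverse. So $y$ is conjugate to $yz$, and the class of $y$ is larger than the class of $x$, a contradiction. Thus all components are simple, $E_0\simeq S^m$, and $G=E_0\times Z(G)$.
\end{proof}

This completes the proof of Proposition \ref{main}.

\section{Proof of the Theorem for almost all primes}

\begin{prop}\label{dens}
The good primes have density one in the set of all primes.
\end{prop}

In this section all densities are taken relative to the set of primes.

\begin{lem}\label{excl}
For every $\eta>0$ there is $M$ with the following property. For all primes $p$ outside a set of upper density at most $\eta$, every nonabelian simple group $T$ with $\pi(T)\subseteq\pi(L_2(p))$ either has order at most $M$ or is isomorphic to $L_2(p)$.
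\end{lem}
\begin{proof}
We use the classification of finite simple groups and assume that $p>5$. Let $T\not\simeq L_2(p)$ be of Lie type in characteristic $p$. Then $|T|$ is divisible by a primitive prime divisor of $p^j-1$ for some $j\geq3$; such a divisor exists by \cite{Zs}. This prime does not divide $p(p^2-1)$, so this case does not occur. It now suffices to bound the degree of an alternating group $T$, and the rank and the field of a group $T$ of Lie type in characteristic $\ell\neq p$. We do this in three steps, each of which discards a set of primes of upper density at most $\eta/3$.

\emph{Degree and rank.} Choose $b$ such that $\prod 2/(u-1)<\eta/3$, the product being over the primes $5\leq u\leq b$. By Dirichlet's theorem, outside a set of density less than $\eta/3$ some prime $u\leq b$ does not divide $p(p^2-1)$. Alternating groups of large degree, and by Fermat's theorem also classical groups of large rank, have order divisible by all primes up to $b$. So the degree and the rank of $T$ are bounded.

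\emph{Characteristic.} Suppose that $\ell>y$, where $y\geq3$. All prime divisors of $\ell(\ell^2-1)$ divide $|T|$. Since $\ell$ divides $p^2-1$, we have $\ell\leq(p+1)/2$. So none of these primes equals $p$, and $\rad(\ell(\ell^2-1))$ divides $p^2-1$. We count the primes $p\leq x$ for which such an $\ell$ exists.

An Euler product shows that
\begin{equation}\label{rad}
\sum_{n\geq1}\frac1{n^{1/4}\rad(n)}<\infty .
\end{equation}
Put $n_\ell=\ell\rad(\ell-1)$. This number is squarefree and less than $\ell^2$. Let $h_\ell$ be the number of square roots of $1$ modulo $n_\ell$, and let $\varphi$ be Euler's function. Both $h_\ell$ and $n_\ell/\varphi(n_\ell)$ are $\ell^{o(1)}$. Hence \eqref{rad} gives
$$\sum_{\ell>z}\frac{h_\ell}{\varphi(n_\ell)}\ll z^{-1/2}.$$

By the Brun--Titchmarsh inequality \cite{MV}, the primes $\ell$ with $y<\ell\leq x^{1/4}$ account for $O(y^{-1/2}x/\log x)$ primes $p$. The primes $\ell$ with $x^{1/4}<\ell\leq x^{9/10}$ account for at most
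$$\sum_\ell h_\ell\,(x/n_\ell+1)\ll x^{7/8}+x^{9/10+o(1)}$$
values of $p$.

Let $\ell>x^{9/10}$. Then $p=a\ell\pm1$ with $1\leq a\leq2x^{1/10}$. Modulo $n=\ell\mp1$ we have $p^2-1\equiv a(a+2)$. So $\rad(n)$ divides $a(a+2)$, and $\rad(n)\ll x^{1/5}$. By \eqref{rad}, there are $O(x^{1/5+1/4})$ such numbers $n\leq x$. They give $O(x^{11/20})$ values of $p$.

Altogether, the discarded set has upper density $O(y^{-1/2})$. Fix $y$ so that this is at most $\eta/3$.

\emph{Field.} Fix a prime $\ell\leq y$, and let $u_j$ be the greatest prime divisor of $\ell^j-1$. If $T$ is defined over the field of order $\ell^j$, then $u_j$ divides $|T|$, and hence it divides $p(p^2-1)$. By Lemma \ref{stew}, there is $j_0$ such that $u_j>j(\log j)^3$ for $j\geq j_0$. We count the primes $p\leq x$ such that $u_j$ divides $p(p^2-1)$ for some $j\geq j_0$.

The equality $p=u_j$ holds for $O(x/(\log x)^3)$ primes. By the Brun--Titchmarsh inequality, the divisors $u_j\leq\sqrt x$ of $p\pm1$ account for
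$$O\Bigl(\frac x{\log x}\sum_{j\geq j_0}\frac1{j(\log j)^3}\Bigr)$$
primes. The divisors $u_j>\sqrt x$ of $p\pm1$ account for
$$O\Bigl(x\sum_{j\geq j_0}\frac1{\max(\sqrt x,\,j(\log j)^3)}\Bigr)=O\Bigl(\frac x{(\log x)^2}\Bigr)$$
values of $p$. So the upper density of these primes tends to $0$ as $j_0\to\infty$. There are finitely many $\ell\leq y$. Hence, outside a set of upper density at most $\eta/3$, the exponent $j$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dens}]
Fix $\eta>0$, and take $M$ from Lemma \ref{excl}. We choose successively finite sets $A_1,A_2,A_3,A_4$ of primes greater than $\max(M,K)$ so that:
\begin{itemize}
\item $\prod_{t\in A_j}(1-1/t)<\eta$ for each $j$;
\item if $u\in A_i$, $t\in A_j$ and $i<j$, then $t>u^K$ and $t$ is a primitive root modulo $u^2$.
\end{itemize}
This is possible by the Chinese remainder theorem, since the reciprocals of the primes in a reduced residue class have divergent sum.

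For a fixed odd prime $t$, each of the conditions $v_t(p-1)=1$ and $v_t(p+1)=1$ has density $1/t$. These conditions are independent for different $t$. So outside a set of density less than $4\eta$ we can choose $r_1\in A_1$, $r_2\in A_2$, $s_1\in A_3$ and $s_2\in A_4$ satisfying (G1). We may also assume that $p>t^K$ for all $t\in A_4$.

Let $t\in\Pi_0$, $u\in\Pi\setminus\{t\}$ and $e=e(u,t)$. If $u<t$, then $e=u-1\geq K$ and $v_u(t^e-1)=1$. If $u>t$, then $u>t^K$, and $v_u(t^e-1)\leq e\log t/\log u\leq e/K$. So (G2) holds. All primes in $\Pi$ exceed $M$, so (G3) holds outside the exceptional set of Lemma \ref{excl}. The good primes therefore have lower density at least $1-5\eta$, and $\eta$ is arbitrary.
\end{proof}

The Theorem follows from Propositions \ref{main} and \ref{dens}, with $\mathcal P$ the set of good primes.

To deduce the Corollary, note that the number of groups $L_2(p)$ of order at most $x$, with $p$ prime, is of the order of $x^{1/3}/\log x$. By the classification, there are only $O(x^{1/6})$ other nonabelian simple groups of order at most $x$. So the groups $L_2(p)$ with $p\in\mathcal P$ form a proportion tending to $1$.

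\end{document}
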